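\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\def\fm{{\mathfrak m}}
\def\hO{\widehat\Omega}
\def\res{\operatorname{res}}
\def\ms{\medskip}
\def\ni{\noindent}
\newcommand{\heading}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1.}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title[Canonical degree $36$ from Mumford's plane]{A surface of canonical degree $36$ from Mumford's fake projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beauville proved that a generically finite canonical map of a surface of general type has degree at most $36$. The bound is attained by work of Yeung and of Rito, whose proofs rest on machine computations with the Borisov--Keum equations of a fake projective plane. We give a short proof which can be checked by hand. The surface is an unramified cover of degree four of Mumford's fake projective plane, and its canonical system is controlled by one cycle of twelve triangles in a quotient of the building of $PGL_3(\bQ_2)$.
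\end{abstract}

\maketitle

\heading{1. Introduction}

\para{1.1} Let $M$ be a smooth minimal complex surface of general type, and let $\Phi_{K_M}$ be the rational map defined by $H^0(M,K_M)$. When this map is generically finite, its degree is called the canonical degree of $M$. By a theorem of Beauville [B], the canonical degree is at most $36$, and equality holds precisely when $p_g=3$, $q=0$, $K_M^2=36$ and $|K_M|$ has no base point. For a long time the largest known value was $16$, due to Persson [Pe].

A fake projective plane is a smooth projective surface, other than $P^2_{\bC}$, with the Betti numbers of $P^2_{\bC}$. Yeung [Y] observed that a regular unramified cover of degree four of such a surface has the required invariants. The whole difficulty is therefore to exclude base points. He chose a plane with $21$ automorphisms from the classification of Prasad--Yeung [PY] and Cartwright--Steger [CS]. His first treatment of isolated base points contained an error, noticed by Catanese and Keum. Complete proofs were given in the corrigendum to [Y] and by Rito [Ri], and Lai--Yeung [LY] extended the result to $35$ covers of the same plane. All of these proofs start from the equations in $P^9$ found by Borisov and Keum [BK], and use Magma to locate three curves and to check that they have no common point. This leaves the following question.

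\ms
\ni{\bf Problem} {\it Can the sharpness of Beauville's bound be proved without equations for a fake projective plane, and without a computer?}

\ms
We answer it by proving the main theorem of [Y] with a different choice of plane.

\begin{theo}
There is a smooth minimal complex surface of general type $M$ whose canonical map is a finite morphism $M\to P^2_{\bC}$ of degree $36$. One may take for $M$ an unramified Galois cover of Mumford's fake projective plane with group $\bZ/2\times\bZ/2$.
\end{theo}

The particular covers studied in [Y], [Ri] and [LY] are not treated here, and no result of those papers is used.

\para{1.2} We outline the proof. Mumford's plane [Mu] is defined by $2$-adic uniformization, so our cover $M$ comes with a model over the ring $\bZ_2$ of $2$-adic integers. The special fibre is described by a complex $T$ with $28$ triangles. Taking residues identifies the canonical forms on the model with the $2$-cycles of $T$. We write down one cycle and consider the forms attached to its four translates. Modulo $2$, these forms have only four common zeros. At each of them the model has local equation $xyz=2$, and three of the forms have linear terms $x$, $y$ and $z$. So the base ideal contains $2$, and there is no base point in characteristic zero.

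This disposes of fixed curves and isolated base points together. The only calculation is the inspection of the table in {\bf 3.3}. We need neither the classification of fake projective planes, nor the Picard number of $M$, nor any vanishing theorem for small line bundles.

\para{1.3} We quote three results: the uniformization theorem of Mustafin, Kurihara and Mumford; the presentation of Mumford's lattice due to Cartwright, Mantero, Steger and Zappa; and Kazhdan's theorem that a lattice in $PGL_3(\bQ_2)$ has finite abelianization.

The idea of using a fourfold cover of a fake projective plane is Yeung's. The earlier work closest in method is that of Fakhruddin [F]. He proves vanishing theorems on the $2$-adically uniformized planes by passing to the special fibre, and he also records the $2$-torsion line bundles which define our cover. Residues along chambers are due to Schneider--Teitelbaum [ST], see also de Shalit [dS], and their relation to logarithmic forms is developed in [IS] and [GK]. We claim no novelty for \S4, which proves directly the small part of that theory which we need. The contribution of this paper is the cycle of \S3 and its use in \S5 and \S6.

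\heading{2. Preliminaries}

\para{2.1} Let $\Delta$ be the building of $PGL_3(\bQ_2)$. Its vertices are the homothety classes of $\bZ_2$-lattices in the space of linear forms on $P^2_{\bQ_2}$. Its chambers (triangles) are given by chains $L_0\supset L_1\supset L_2\supset 2L_0$ in which each step has index two. Every edge lies in three chambers. A basis $(X_0,X_1,X_2)$ is {\it adapted} to a chamber if the chamber is given by
$$L_0=\langle X_0,X_1,X_2\rangle,\quad L_1=\langle 2X_0,X_1,X_2\rangle,\quad L_2=\langle 2X_0,2X_1,X_2\rangle.$$
For such a basis we put
$$x=\frac{X_1}{X_0},\quad y=\frac{X_2}{X_1},\quad z=\frac{2X_0}{X_2},\quad \theta=\frac{dx}{x}\wedge\frac{dy}{y}.$$
Note that $xyz=2$.

\para{2.2} Let $\Omega$ be the rigid analytic space obtained by removing all $\bQ_2$-rational lines from $P^2$. It has a standard flat formal model $\hO$ over $\bZ_2$, on which $PGL_3(\bQ_2)$ acts. Write $\omega$ for the relative dualizing sheaf, which is invertible. We use the following facts from [Ms], [Ku] and [Mu, \S1]; see also the summary in [AK, \S1].

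\ms
\ni(U1) The special fibre of $\hO$ is a reduced normal crossing surface with dual complex $\Delta$. Thus components, double curves and triple points correspond to vertices, edges and chambers. Each component $Y$ is the blow-up of $P^2_{\bF_2}$ at its seven rational points. The double curves on $Y$ are the seven exceptional curves and the proper transforms of the seven rational lines. Denote their union by $\partial Y$. Then $\omega|_Y=\cO_Y(K_Y+\partial Y)$. Each double curve is a $P^1_{\bF_2}$, and the triple points on it are its three rational points.

\ms
\ni(U2) At the triple point of a chamber $\sigma$ with an adapted basis, the completed local ring is
$$R=\bZ_2[[x,y,z]]/(xyz-2),$$
the three double curves are the coordinate axes, and $\theta$ generates $\omega$. The points of $\Omega$ specializing to this triple point form the domain $U_\sigma=\{|x|,|y|,|z|<1\}$.

\ms
\ni(U3) Let $\Sigma\subset PGL_3(\bQ_2)$ be a torsion-free cocompact lattice with $N$ orbits on the vertices of $\Delta$. Then $\hO\to\hO/\Sigma$ is \'etale, and $\hO/\Sigma$ is the formal completion of a flat projective $\bZ_2$-scheme. Its generic fibre is a smooth geometrically connected surface with analytification $\Omega/\Sigma$. This surface has ample canonical class, and
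$$\chi(\cO)=N,\qquad K^2=9N,\qquad q=0.$$

\para{2.3} The next lemma shows how much a section of $\omega$ is constrained, modulo $2$, by its values at the triple points. By a {\it hexagon} on a component $Y$ we mean a cycle of six double curves, that is, a circuit of length six in the link of the corresponding vertex.

\begin{lemm}
Let $s$ be a section of $\omega|_Y$ over $\bF_2$.\\
(a). On a double curve $D\subset Y$, either $s$ vanishes identically, or it has exactly one zero, which is simple and is a triple point.\\
(b). If $s$ vanishes at every triple point of $Y$, then $s=0$.\\
(c). If the triple points of $Y$ where $s$ is non-zero are exactly the six corners of a hexagon, then $s$ has no zero on $Y\setminus\partial Y$.
\end{lemm}

\ni{\bf Proof} By adjunction, $\omega$ has degree $-2+3=1$ on $D$. A non-zero section therefore has a single simple zero. This zero is rational, so it is a triple point. This proves (a).

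In (b), it follows from (a) that $s$ vanishes on $\partial Y$. Hence $s$ is a regular $2$-form on the rational surface $Y$, and is zero.

A hexagon consists of the proper transforms of three non-concurrent rational lines $\ell_0,\ell_1,\ell_2$ and the exceptional curves over their three points of intersection. Using the same letters for equations of the lines, put
$$s_0=d\log(\ell_1/\ell_0)\wedge d\log(\ell_2/\ell_0).$$
This form has simple poles along the hexagon, no other pole on $Y$, and no zero on $Y\setminus\partial Y$. As a section of $K_Y+\partial Y$, it therefore vanishes exactly on the eight remaining double curves. So the triple points where it is non-zero are the six corners. The fibre of $\omega$ at a triple point is $\bF_2$, so $s-s_0$ vanishes at every triple point. By (b) we have $s=s_0$, which proves (c). \qed

\heading{3. Description of the surface}

\para{3.1} Mumford's lattice $\Gamma\subset PGL_3(\bQ_2)$ is the group C.1 of [CMSZ]; the statement we need is reproduced in [Ro, \S4]. The group $\Gamma$ is torsion-free and acts simply transitively on the vertices of $\Delta$. It has generators $a_0,\dots,a_6$ and relators
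$$a_0a_0a_6,\quad a_0a_2a_3,\quad a_1a_2a_6,\quad a_1a_3a_5,\quad a_1a_5a_4,\quad a_2a_4a_5,\quad a_3a_4a_6,$$
and $\Delta$ is the Cayley complex of this presentation.

Let $G=\{I,A,B,C\}$ be the Klein four group, with identity $I$. The assignment
$$a_0,a_5\mapsto A,\qquad a_1,a_2\mapsto B,\qquad a_3,a_4\mapsto C,\qquad a_6\mapsto I$$
kills every relator, so it defines a surjection $\varphi:\Gamma\to G$. Let $\Sigma$ be its kernel. Let $X$ and $M$ be the surfaces over $\bQ_2$ which (U3) attaches to $\Gamma$ and $\Sigma$, and let $\cM$ be the model of $M$ over $\bZ_2$. Then $X$ is Mumford's plane, and $M\to X$ is an unramified Galois cover with group $G$. Taking $N=4$ in (U3), we find that $K_M$ is ample and
\begin{equation}
q(M)=0,\qquad p_g(M)=3,\qquad K_M^2=36.
\end{equation}

\para{3.2} The quotient $T=\Delta/\Sigma$ is a cell complex with the following description. Its vertices are the four elements of $G$. For $g\in G$ and $0\leqslant i\leqslant 6$ there is an edge $g_i$, with label $i$, from $g$ to $g\varphi(a_i)$. For each relator and each $g\in G$ there is a triangle, whose boundary is traced by reading the relator starting from $g$. We denote a triangle by the list of its three sides. There are $28$ edges and $28$ triangles. The group $G$ acts on $T$ by $h\cdot g_i=(hg)_i$, and it permutes transitively the four triangles of each relator.

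The boundary of every triangle is a directed circuit. Hence a $2$-cycle on $T$ is the same as a $\Sigma$-invariant function on the chambers of $\Delta$ whose sum over the three chambers at each edge is zero.

We call the four triangles of the relator $a_0a_2a_3$ {\it special}, and use the same word for the chambers and triple points above them. No letter is repeated in this relator, so each edge of $\Delta$ lies in at most one special chamber.

\para{3.3} Let $c$ be the sum of the twelve triangles below, with the indicated coefficients.
$$
\begin{array}{c|c|c}
\mbox{relator}&+1&-1\\ \hline
a_0a_0a_6&(C_0,B_0,C_6)&(B_0,C_0,B_6)\\
a_1a_2a_6&(B_1,I_2,B_6)&(A_1,C_2,A_6)\\
a_1a_3a_5&(A_1,C_3,I_5)&(C_1,A_3,B_5)\\
a_1a_5a_4&(C_1,A_5,I_4)&(B_1,I_5,A_4)\\
a_2a_4a_5&(C_2,A_4,B_5)&(I_2,B_4,A_5)\\
a_3a_4a_6&(A_3,B_4,A_6)&(C_3,I_4,C_6)
\end{array}
$$
We say that $c$ {\it uses} an edge if that edge is a side of one of its triangles, and similarly for the translates $gc$.

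\begin{lemm}
The chain $c$ is a cycle, and its translates have the following properties.\\
(a). A special triangle has coefficient $0$ in every $gc$. Any other triangle has coefficient $\pm1$ in some $gc$.\\
(b). The corners of the triangles of $gc$ at the vertex $g$ form a circuit of length six in the link of $g$.\\
(c). Given a special triangle and one of its sides, some $gc$ uses that side and neither of the other two.
\end{lemm}

\ni{\bf Proof} Each of the two columns of triangles contains the eighteen edges
\begin{gather*}
B_0,C_0;\quad A_1,B_1,C_1;\quad I_2,C_2;\quad A_3,C_3;\\
I_4,A_4,B_4;\quad I_5,A_5,B_5;\quad A_6,B_6,C_6
\end{gather*}
once each. Hence $c$ is a cycle. Part (a) holds because the relators in the table are exactly those other than $a_0a_2a_3$.

For (b) we may take $g=I$. The table has six corners at $I$, one for each occurrence of the letter $I$. They are
$$(B_1,I_2),\quad (A_5,I_2),\quad (A_5,I_4),\quad (C_3,I_4),\quad (C_3,I_5),\quad (B_1,I_5),$$
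and they form a circuit in this order.

For (c), consider the following three special triangles, in which the sides used by $c$ are underlined:
$$(\underline{C_0},B_2,I_3),\qquad (A_0,\underline{I_2},B_3),\qquad (I_0,A_2,\underline{C_3}).$$
Each of the three labels is singled out once. Since $G$ preserves labels and is transitive on the special triangles, (c) follows by translation. \qed

\heading{4. Canonical forms on the surface}

\para{4.1} Let $\eta$ be a section of $\omega$ on $\hO$, and let $\sigma$ be a chamber with an adapted basis. At the triple point of $\sigma$, write $\eta=f\theta$ with $f=\sum f_{ijk}x^iy^jz^k\in R$ and $f_{ijk}\in\bZ_2$. Substituting $z=2/xy$ turns $f$ into a Laurent series in $x,y$ which converges on $U_\sigma$. We define the residue of $\eta$ to be its constant term,
$$\res_\sigma\eta=\sum_{n\geqslant0}2^nf_{nnn}\in\bZ_2.$$
In particular,
\begin{equation}
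\eta\ \mbox{vanishes at the triple point of}\ \sigma\iff \res_\sigma\eta\ \mbox{is even}.
\end{equation}

\begin{lemm}
(a). The residue does not depend on the adapted basis. In particular, it is equivariant under $PGL_3(\bQ_2)$.\\
(b). The sum of $\res_\sigma\eta$ over the three chambers containing an edge is zero.
\end{lemm}

\ni{\bf Proof} (a). On the open domain $U_\sigma$, Laurent series can be integrated term by term. So $\res_\sigma\eta$ is the unique scalar $\rho$ for which $\eta-\rho\theta$ is exact on $U_\sigma$. It suffices to show that a change of adapted basis alters $\theta$ by an exact form.

Rescaling the basis changes nothing. Passing to $(X_1,X_2,2X_0)$ permutes $x,y,z$ cyclically, and this preserves $\theta$ because $xyz$ is constant. There remain the changes which preserve each of $L_0,L_1,L_2$. Such a change multiplies each $X_i$ by a unit of $R$, so the new coordinates are $x'=ux$ and $y'=vy$ with $u,v\in R^\times$. As $R$ has residue field $\bF_2$, the series $\log u$ and $\log v$ converge on $U_\sigma$. Then
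$$\theta'-\theta=d\Big(\log u\,\frac{dy'}{y'}-\log v\,\frac{dx}{x}\Big).$$

(b). We may assume that the edge is $L_0\supset L_1$, in the notation of {\bf 2.1}. The three chambers containing it have adapted bases
$$(X_0,X_1,X_2),\qquad (X_0,X_1,X_2-X_1),\qquad (X_0,X_2,X_1).$$
Their first two coordinates are $(x,y)$, $(x,y-1)$ and $(xy,y^{-1})$. Extend scalars to $\bQ_2(2^{1/4})$, put $r=|2|^{1/4}$, and consider
$$V=\{y:\ r\leqslant|y|\leqslant r^{-1},\ |y-1|\geqslant r\},\qquad W=\{|x|=r^2\}\times V.$$
If $\alpha,\beta\in\bZ_2$ are not both even, then on $W$ we have
$$|2|<r^3\leqslant|x(\alpha+\beta y)|\leqslant r<1,$$
so $x(\alpha+\beta y)$ takes no value in $\bQ_2$. Thus $W$ meets no rational line, that is, $W\subset\Omega$. On $W$ we expand
$$\eta=\sum_{n\in\bZ}x^n\,\frac{dx}{x}\wedge\eta_n,$$
where each $\eta_n$ is a holomorphic $1$-form on $V$.

The three boundary circles of $V$ are $|t|=r$ for $t=y$, $y-1$ and $y^{-1}$. The part of $W$ over each circle lies in $U_\sigma$ for the corresponding chamber $\sigma$. There $\res_\sigma\eta$ is the coefficient of $dt/t$ in $\eta_0$. For the third chamber, note that replacing the coordinate $xy=x/t$ by $x$ changes neither $\theta$ nor the constant term. Finally, $\eta_0$ is a uniform limit on $V$ of rational forms with poles only at $0,1,\infty$. By the residue theorem on $P^1$, the three coefficients add up to zero. \qed

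\para{4.2} A section of $\omega$ on $\cM$ pulls back to a $\Sigma$-invariant section on $\hO$, and we use the same letter for both. By Lemma 3 and {\bf 3.2}, its residues form a $2$-cycle on $T$.

\begin{lemm}
The map $\res:H^0(\cM,\omega)\to H_2(T,\bZ_2)$ is an isomorphism.
\end{lemm}

\ni{\bf Proof} By (1) and flatness, the source is a free $\bZ_2$-module of rank $3$. The complex $T$ has Euler number $4-28+28=4$. Its fundamental group $\Sigma$ has finite abelianization by Kazhdan's theorem [Ka], so $b_1(T)=0$ and $b_2(T)=3$. The target, which is the module of $2$-cycles, is therefore also free of rank $3$.

Suppose that all residues of $\eta$ are even. By (2) and Lemma 1(b), $\eta$ vanishes on every component of the special fibre. That fibre is reduced, so $\eta$ is divisible by $2$. Hence $\res$ is injective modulo $2$. Its determinant is then a unit. \qed

\ms
For $g\in G$, we let $\eta_g\in H^0(\cM,\omega)$ be the form with $\res\eta_g=gc$.

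\heading{5. Base locus in the special fibre}

\para{5.1} We first locate the common zeros of the four forms modulo $2$.

\begin{lemm}
Every common zero of the forms $\eta_g$ on the special fibre of $\hO$ is a special triple point.
\end{lemm}

\ni{\bf Proof} At a triple point which is not special, some $\eta_g$ is non-zero, by Lemma 2(a) and (2).

A double curve $D$ contains a triple point which is not special. So some $\eta_g$ is not identically zero on $D$. By Lemma 1(a), its only zero on $D$ is a triple point.

Finally, let $Y$ be a component whose vertex lies above the vertex $g$ of $T$. By Lemma 2(b) and (2), the triple points of $Y$ where $\eta_g$ is non-zero are the corners of a hexagon. By Lemma 1(c), $\eta_g$ has no zero on $Y\setminus\partial Y$. \qed

\heading{6. Base ideal at the remaining points}

\para{6.1} The special triple points are indeed common zeros. We show that the base scheme is reduced and isolated at each of them, even in the total space $\hO$.

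\begin{lemm}
At a special triple point write $\eta_g=f_g\theta$ with $f_g\in R$. Then the four elements $f_g$ generate the maximal ideal $\fm$ of $R$.
\end{lemm}

\ni{\bf Proof} By Lemma 2(a) and (2), each $f_g$ lies in $\fm$. Since $2=xyz$, the elements $x,y,z$ form a basis of $\fm/\fm^2$ over $\bF_2$. The coefficients of $f_g$ in this basis are the linear terms of its restrictions to the three coordinate axes. These axes are the double curves corresponding to the three sides of the special triangle.

Let $D$ be one of these curves. If $gc$ does not use the corresponding side, then $\eta_g$ vanishes at all three triple points of $D$, and hence on $D$. If $gc$ uses that side, then $\eta_g$ is non-zero at some triple point of $D$, and its zero at our point is simple by Lemma 1(a). So the class of $f_g$ in $\fm/\fm^2$ is the sum of the coordinates belonging to the sides used by $gc$.

By Lemma 2(c), each of $x$, $y$, $z$ occurs as the class of some $f_g$. Nakayama's lemma completes the proof. \qed

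\heading{7. Conclusion of proof}

\para{7.1} We now return to characteristic zero.

\begin{prop}
The canonical system of $M$ has no base point.
\end{prop}

\ni{\bf Proof} Suppose that the forms $\eta_g$ all vanish at a closed point of $M$. Lift it to a point $P$ of $\Omega$, with coordinates in a finite extension $F$ of $\bQ_2$. The specialization of $P$ is a common zero on the special fibre, so by Lemma 5 it is a special triple point. Evaluation at $P$ is then a ring homomorphism $R\to F$ which kills every $f_g$. By Lemma 6 it kills $\fm$, which contains $2$. This is impossible, as $F$ has characteristic zero. \qed

\para{7.2} {\bf Proof of Theorem 1} Choose an embedding of fields $\bQ_2\hookrightarrow\bC$ and extend scalars. This preserves the invariants of $X$ and $M$, the unramified Galois cover $M\to X$, and the absence of base points.

By (U3), the surface $X$ has ample canonical class, $p_g=q=0$ and $K_X^2=9$. Noether's formula gives $c_2(X)=3$, so $X$ is a fake projective plane. Since $K_M$ is ample, $M$ is minimal and of general type. By (1) and Proposition 1, the canonical map is a morphism $\Phi_{K_M}:M\to P^2_{\bC}$ with $\Phi_{K_M}^*\cO(1)=K_M$. Ampleness shows that it contracts no curve. It is therefore finite and surjective, and its degree is $K_M^2=36$. \qed

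\bigskip
\ni{\bf References}

\ms
\ni[AK] Allcock, D., Kato, F., A fake projective plane via 2-adic uniformization with torsion, Tohoku Math. J. 69 (2017), 221--237.

\ms
\ni[B] Beauville, A., L'application canonique pour les surfaces de type g\'en\'eral, Invent. Math. 55 (1979), 121--140.

\ms
\ni[BK] Borisov, L. A., Keum, J., Explicit equations of a fake projective plane, Duke Math. J. 169 (2020), 1135--1162.

\ms
\ni[CMSZ] Cartwright, D. I., Mantero, A. M., Steger, T., Zappa, A., Groups acting simply transitively on the vertices of a building of type $\widetilde A_2$, I and II, Geom. Dedicata 47 (1993), 143--166 and 167--223.

\ms
\ni[CS] Cartwright, D. I., Steger, T., Enumeration of the 50 fake projective planes, C. R. Math. Acad. Sci. Paris 348 (2010), 11--13.

\ms
\ni[dS] de Shalit, E., Residues on buildings and de Rham cohomology of $p$-adic symmetric domains, Duke Math. J. 106 (2001), 123--191.

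\ms
\ni[F] Fakhruddin, N., Exceptional collections on 2-adically uniformised fake projective planes, arXiv:1310.3020.

\ms
\ni[GK] Grosse-Kl\"onne, E., Sheaves of bounded $p$-adic logarithmic differential forms, arXiv:1408.3361.

\ms
\ni[IS] Iovita, A., Spiess, M., Logarithmic differential forms on $p$-adic symmetric spaces, Duke Math. J. 110 (2001), 253--278.

\ms
\ni[Ka] Kazhdan, D. A., Connection of the dual space of a group with the structure of its closed subgroups, Funct. Anal. Appl. 1 (1967), 63--65.

\ms
\ni[Ku] Kurihara, A., Construction of $p$-adic unit balls and the Hirzebruch proportionality, Amer. J. Math. 102 (1980), 565--648.

\ms
\ni[LY] Lai, C.-J., Yeung, S.-K., Examples of surfaces with canonical map of maximal degree, arXiv:1510.07097.

\ms
\ni[Ms] Mustafin, G. A., Nonarchimedean uniformization, Math. USSR Sbornik 34 (1978), 187--214.

\ms
\ni[Mu] Mumford, D., An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$, Amer. J. Math. 101 (1979), 233--244.

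\ms
\ni[Pe] Persson, U., Double coverings and surfaces of general type, in Algebraic Geometry (Troms\o, 1977), Lecture Notes in Math., Springer, 1978.

\ms
\ni[PY] Prasad, G., Yeung, S.-K., Fake projective planes, Invent. Math. 168 (2007), 321--370; Addendum, 182 (2010), 213--227.

\ms
\ni[Ri] Rito, C., Surfaces with canonical map of maximum degree, arXiv:1903.03017.

\ms
\ni[Ro] Robertson, G., Centralizers in $\widetilde A_2$ groups, arXiv:1101.2531.

\ms
\ni[ST] Schneider, P., Teitelbaum, J., An integral transform for $p$-adic symmetric spaces, Duke Math. J. 86 (1997), 391--433.

\ms
\ni[Y] Yeung, S.-K., A surface of maximal canonical degree, Math. Ann. 368 (2017), 1171--1189; with corrigendum, arXiv:1510.06622.

\end{document}
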